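# A short proof of the Adams–Vogan theorem on associated varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Vogan compute the associated variety of a Harish-Chandra module, with multiplicities, by a change of basis in the equivariant K-theory of the nilpotent cone. We give a short proof of their theorem in full generality. Instead of expanding coherent sheaves in standard representations, we write down the dual basis directly, using a Koszul complex and the nearest point of a polytope.

## 1. The theorem

Let $G$ be a connected complex reductive group defined over $\mathbb R$, with Cartan involution $\theta$. Put $K=G^\theta$, which may be disconnected, and write $\mathfrak g=\mathfrak k\oplus\mathfrak s$. Fix a nondegenerate symmetric form $(\,,)$ on $\mathfrak g$ that is invariant under $G$ and $\theta$, and is rational and positive definite on cocharacter lattices. It identifies $A=S(\mathfrak s)$ with $\mathbb C[\mathfrak s]$.

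Unless otherwise specified, a *module* is a finitely generated $A$-module with a compatible algebraic action of $K$. Let $\mathcal N\subset\mathfrak s$ be the nilpotent cone. For closed $K$-stable $Z\subset\mathcal N$, let $\mathbf K(Z)$ be the Grothendieck group of modules supported in $Z$. We write $R(H)$ for the representation ring of a group $H$. For reductive $H$, we extend $\langle V,W\rangle_H=\dim\operatorname{Hom}_H(V,W)$ bilinearly.

A good filtration of a finite-length $(\mathfrak g,K)$-module $X$ gives a module $\operatorname{gr}X$ with the same $K$-multiplicities. Its support $\operatorname{AV}(X)\subset\mathcal N$ and its class $[\operatorname{gr}X]$ do not depend on the filtration [V91].

For an orbit $Y=Ke\subset\mathcal N$, choose an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ with $h\in\mathfrak k$ and $e^-\in\mathfrak s$. Grade $\mathfrak k$ and $\mathfrak s$ by $\operatorname{ad}h$, and put $L_Y=K^h$ and $P_Y=L_Y\exp(\mathfrak k_{>0})$. A representation $\sigma$ of $L_Y$ defines a vector bundle $\mathcal S(\sigma)$ on the source of the proper map
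$$\mu:K\times_{P_Y}\mathfrak s_{\ge2}\longrightarrow\overline Y .$$
Define $\Theta_Y:R(L_Y)\to\mathbf K(\overline Y)$ by $\Theta_Y(\sigma)=\sum_i(-1)^i[R^i\mu_*\mathcal S(\sigma)]$.

**Theorem** (Adams–Vogan [AV]).

**(a)** For each orbit $Y$ there are $\sigma_{Y,k}\in R(L_Y)$ such that the classes $\mathcal E_k(Y)=\Theta_Y(\sigma_{Y,k})$ form a basis of $\mathbf K(\overline Y)/\mathbf K(\overline Y\setminus Y)$. For any such choice, the $\mathcal E_k(Y)$ with $Y\subset Z$ form a basis of $\mathbf K(Z)$. In particular, $\mathbf K(Z)\to\mathbf K(\mathcal N)$ is injective.

**(b)** Write $[\operatorname{gr}X]=\sum n_{Y,k}\,\mathcal E_k(Y)$. Then $\operatorname{AV}(X)$ is the union of the closures of the maximal orbits $Y$ having some $n_{Y,k}\neq0$. The multiplicity of such an orbit in the associated cycle is $\sum_k n_{Y,k}\dim\sigma_{Y,k}$.

**(c)** A class in $\mathbf K(\mathcal N)$ is determined by its $K$-multiplicities.

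**(d)** A family as in (a) can be listed by an algorithm. The integers $n_{Y,k}$, and hence $\operatorname{AV}(X)$ with its multiplicities, can be computed in finitely many steps from the Langlands parameters of the composition factors of $X$.

**(e)** The classes $[\operatorname{gr}I]$, for $I$ irreducible tempered with real infinitesimal character, form a basis of $\mathbf K(\mathcal N)$. The expansions of $\Theta_Y(\sigma)$ and $[\operatorname{gr}X]$ in this basis are computable.

Parts (b) and (d) are the main result of [AV, §13]. The other parts are its supporting results [AV, §§4, 10, 12].

### Previous work

The tempered basis goes back to Vogan [V00, §8]. For complex groups, the two bases were studied by Achar [Ac] and Bezrukavnikov [Be], and the use of the classes $\Theta_Y(\sigma)$ is Achar's idea. The proof for real groups in [AV] rests on:

1. Thomason's higher equivariant K-theory;
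2. Vogan's expansion of representations of $L_Y$ in standard modules for a Levi subgroup [V07];
3. cohomological induction and its compatibility with $\operatorname{gr}$;
4. continued Langlands parameters and the Hecht–Schmid character identities;
5. Vogan's classification by lowest $K$-types.

The details of the reduction to a finite calculation are omitted there in the real case. Cook [Co] recently gave a $\mathcal D$-module approach to ingredient 2, within the same overall scheme. I know of no simpler proof of the whole theorem.

### What is new

The difficulty is to decide equalities in $\mathbf K(\mathcal N)$. We do this with explicit linear combinations $c_E$ of $K$-multiplicities, controlled by one convexity lemma (Lemma 3). Ingredients 1–4 disappear. Ingredient 5 is used only for (e), to show that the $c_E$ are dual to the tempered basis. The algorithm no longer depends on (e), and we prove that it terminates. No result of [AV] is used.

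As in [AV], the input is processed by the Kazhdan–Lusztig–Vogan algorithm [LV], which writes $X$ in terms of standard modules. Frobenius reciprocity and Blattner's formula [HS] then give any prescribed $K$-multiplicity of $X$. In (a)–(d), Langlands parameters serve only to supply these numbers and the infinitesimal characters. As in [AV], we regard listing finite-dimensional representations and computing with their characters as effective.

The polytope and the Koszul induction in §§4–5 are adapted from Špenko and Van den Bergh [ŠV]. For connected $K$, the Claim in §5 also follows from their Theorem 1.6.1; we prove it directly. The use of nearest points to measure $K$-types comes from Carmona [Ca] and Salamanca-Riba–Vogan [SV]. The use of Lie algebra homology to relate $K$-types to infinitesimal characters comes from Vogan [V81].

## 2. Classical tools

**(H) Hilbert's theorems.** A graded module has a finite resolution by graded modules $A\otimes V$, with $V$ a finite-dimensional graded representation of $K$. For every module $M$, the space $\operatorname{Hom}_K(V,M)$ is finitely generated over the Noetherian ring $A^K$. Both statements hold for any linear action of a reductive group.

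**(KR) Nilpotent orbits** ([KR] and $\mathfrak{sl}_2$-theory). The cone $\mathcal N$ is the zero set of the invariants of positive degree, and has finitely many $K$-orbits. The stabilizer $K^e$ lies in $P_Y$ and has Levi factor $L_Y^e$. The orbits $L_Ye\subset\mathfrak s_2$ and $P_Ye\subset\mathfrak s_{\geq2}$ are open and dense.

In particular, modules supported in $\mathcal N$ have finite $K$-multiplicities.

Fix a maximal torus and a Borel subgroup $T\subset B\subset K^0$. Call the roots of $B$ *negative*, and let $\rho$ be half the sum of the positive roots. Choose the triples so that $T\subset L_Y$ and $B\subset P_Y$.

**(B) Bott's theorems** [Bo]. Let $B\subset P\subset K$, where $P$ has Levi factor $L$ and unipotent radical with Lie algebra $\mathfrak n$. Let $\sigma$ be a finite-dimensional representation of $P$.

- **(B1)** If $\psi$ is a highest weight in $H^i(K/P,\sigma)$, then $\psi+\rho$ is $N_K(T)$-conjugate to $\nu+\rho$ for some weight $\nu$ of $\sigma$.
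- **(B2)** For $F\in\widehat K$, we have $\langle F,H^i(K/P,\sigma)\rangle_K=\dim H_i(\mathfrak n,F\otimes\sigma^*)^L$.

Disconnectedness is harmless here. For (B1), $H^i(K/P,\sigma)$ is a summand of $\operatorname{Ind}_{K^0}^KH^i(K^0/B,\sigma)$. In (B2), both sides equal $\dim\operatorname{Ext}^i_P(F,\sigma)$.

**(CO) The Casselman–Osborne lemma** [CO]. Let $\mathfrak l\oplus\mathfrak u\subset\mathfrak g$ be a parabolic subalgebra, let $z$ be central in $\mathfrak l$, and let $X$ have infinitesimal character $\gamma$. Every eigenvalue of $z$ on $H_*(\mathfrak u,X)$ has the form $(w\gamma)(z)+\frac12\operatorname{tr}(z|\mathfrak u)$, with $w$ in the Weyl group of $\mathfrak g$.

We also use Kempf's collapsing construction [Ke]. For $P$ and $\sigma$ as in (B), and a $P$-stable subspace $U\subset\mathfrak s$, put
$$C(P,U,\sigma)=R\Gamma(K/P,\ \sigma\otimes A/UA).$$
This is a derived direct image under the proper map $K\times_PU^\perp\to\mathfrak s$, so its cohomology groups are graded modules. Resolve $A/UA$ by the Koszul complex $A\otimes\wedge^\bullet U$. This exhibits $C(P,U,\sigma)$ as an iterated cone with pieces
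$$A\otimes H^i(K/P,\ \sigma\otimes\wedge^jU),\tag{1}$$
placed in cohomological degree $i-j$ and generated in graded degree $j$.

Since $\mathfrak s_{\ge-1}^\perp=\mathfrak s_{\geq2}$, the class $\Theta_Y(\sigma)$ is the Euler characteristic of $C(P_Y,\mathfrak s_{\geq-1},\sigma)$.

## 3. Orbits: proof of (a) and (b)

Let $Y=Ke$ be open in $Z$, and put $Z'=Z\setminus Y$. For a module $M$ supported in $Z$, let $M^\circ$ be its restriction to the open set $\mathfrak s\setminus Z'$. Filtering by powers of the ideal of $Y$ shows that $M^\circ$ has finite length as an equivariant sheaf. Its composition factors are bundles $\mathcal V_\tau=K\times_{K^e}\tau$ with $\tau$ irreducible.

Let $\iota_Y(M)\in R(K^e)$ be the sum of these $\tau$. Its dimension is the multiplicity of $M$ along $Y$, and is positive exactly when $Y\subset\operatorname{supp}M$.

**Lemma 1.** The sequence $0\to\mathbf K(Z')\to\mathbf K(Z)\xrightarrow{\iota_Y}R(K^e)\to0$ is exact.

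*Proof.* We construct a left inverse $\phi$ of the first map. Call $M$ *thin* if $M^\circ$ has length at most one. Subquotients of thin modules are thin. Pulling back a composition series of $M^\circ$ gives every $M$ a finite filtration with thin quotients. By the Schreier refinement theorem, it suffices to define $\phi$ on thin modules, additively on their short exact sequences.

Call a nonzero finitely generated equivariant submodule of $\Gamma(Y,\mathcal V_\tau)$ a *lattice*. Lattices exist because $Y$ is quasi-affine; fix one, $J_\tau$, for each $\tau$. Every lattice restricts to $\mathcal V_\tau$. So two lattices have an index
$$[J:J']=[J''/J']-[J''/J]\in\mathbf K(Z'),$$
independent of the choice of a lattice $J''$ containing both.

If $M^\circ=0$, put $\phi(M)=[M]$. Otherwise an isomorphism $M^\circ\cong\mathcal V_\tau$ gives a map $f:M\to\Gamma(Y,\mathcal V_\tau)$, and we put
$$\phi(M)=[\ker f]+[f(M):J_\tau].$$
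By Schur's lemma $f$ is unique up to a scalar, so $\phi(M)$ is well defined.

Let $0\to M'\to M\to M''\to0$ be exact, with $M$ thin and $M^\circ\ne0$. If $(M')^\circ=0$, then $M'\subset\ker f$ and $f$ descends to $M''$, which gives additivity. If $(M'')^\circ=0$, additivity follows from the exact sequence
$$0\to\ker f/(M'\cap\ker f)\to M''\to f(M)/f(M')\to0.$$

Thus $\phi$ is a left inverse. Finally, $\iota_Y(J_\tau)=\tau$, and $[M]=\phi(M)+[J_\tau]$ in $\mathbf K(Z)$ whenever $M^\circ\cong\mathcal V_\tau$. This gives exactness at the other two places. ∎

**Lemma 2.** We have $\iota_Y\Theta_Y(\sigma)=\sigma|_{L_Y^e}$ in $R(K^e)=R(L_Y^e)$. The restriction map $R(L_Y)\to R(L_Y^e)$ is surjective.

*Proof.* By (KR), the source of $\mu$ has a dense open orbit $K/K^e$. Its other orbits have smaller dimension, so they do not map to $Y$. Hence $\mu$ is an isomorphism over $Y$, which proves the formula.

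A representation $\tau$ of $L_Y^e$ defines a bundle on the open set $L_Ye\subset\mathfrak s_2$. Extend it to a finitely generated $L_Y$-equivariant $\mathbb C[\mathfrak s_2]$-module. The central element $-h$ grades this module, so (H) gives a finite resolution with terms $\mathbb C[\mathfrak s_2]\otimes\sigma_i$. The module is locally free at $e$. Taking fibres there gives $\tau=\sum(-1)^i\sigma_i|_{L_Y^e}$. ∎

By these lemmas, the condition in (a) says that the $\sigma_{Y,k}$ restrict to a basis of $R(L_Y^e)$, and such families exist. Removing open orbits one at a time and applying Lemma 1 proves (a).

For (b), expand $[\operatorname{gr}X]$ in $\mathbf K(Z)$ with $Z=\operatorname{AV}(X)$. By (a) this is also its expansion in $\mathbf K(\mathcal N)$, so only orbits in $Z$ occur. For $Y$ open in $Z$, applying $\dim\iota_Y$ shows that $\sum_kn_{Y,k}\dim\sigma_{Y,k}$ is the multiplicity along $Y$. This is positive, so some $n_{Y,k}\neq0$. This proves (b).

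## 4. A convexity lemma

List the weights $a$ of $T$ on $\mathfrak s$ with multiplicity. Since $\mathfrak s$ is self-dual, the nonzero weights come in pairs $\pm a$. The polytope
$$\Sigma=\Big\{\sum_a t_a\,a:\ 0\le t_a\le\tfrac12\Big\}$$
is $N_K(T)$-invariant. For $E\in\widehat K$, choose a highest weight $\chi$ and define the *norm*
$$\|E\|=\operatorname{dist}(\chi+\rho,\Sigma).$$
It is independent of the choice of $\chi$. Only finitely many $K$-types have norm below a given bound.

Write $\chi+\rho=p+\lambda$, where $p$ is the nearest point of $\Sigma$. Then $|\lambda|=\|E\|$, and
$$p\text{ maximizes }(\,\cdot\,,\lambda)\text{ on }\Sigma.\tag{2}$$
The weight $\lambda$ is dominant. Indeed, if $(\lambda,\alpha)<0$ for a positive root $\alpha$, then $(p,\alpha)>0$. Hence $(s_\alpha p,\lambda)>(p,\lambda)$, contradicting (2).

Let $L_E$ consist of the elements of $K$ that normalize $T$ and $B$ and fix $\chi$. They also fix $\lambda$. Put $P_E=L_EB$. The subspace
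$$U_E=\text{the sum of the weight spaces of }\mathfrak s\text{ with }(a,\lambda)<0$$
is $P_E$-stable. Let $E_\chi$ be the space of highest weight vectors of weight $\chi$ in $E$. It is a representation of $L_E$, which we inflate to $P_E$. Define
$$\Delta_E=C(P_E,U_E,E_\chi).$$

**Lemma 3.**

1. $R\Gamma(K/P_E,E_\chi)=E$.
2. For $j>0$, every $K$-type in $H^*(K/P_E,E_\chi\otimes\wedge^jU_E)$ has norm $<\|E\|$.
3. Every $K$-type in the cohomology of $\Delta_E$ has norm $\geq\|E\|$.

*Proof.* 1. Let $E'$ be the $K^0$-isotypic component of $E$ with highest weight $\chi$. Its stabilizer is $K'=K^0L_E$, and $E=\operatorname{Ind}_{K'}^KE'$ by Clifford theory. Since $K'/P_E=K^0/B$, the Borel–Weil–Bott theorem gives $R\Gamma(K'/P_E,E_\chi)=E'$. Now induce to $K$.

2. Write $p=\sum t_aa$. By (2), $t_a=0$ and $t_{-a}=\frac12$ for every weight $a$ of $U_E$. Exchanging these two coefficients adds $a$ to $p$. Thus $p+b\in\Sigma$ for every weight $b$ of $\wedge^jU_E$.

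The point $p+b$ differs from $\chi+b+\rho$ by $\lambda$. It is not the nearest point of $\Sigma$ to $\chi+b+\rho$, because $(b,\lambda)<0$ and so it does not maximize $(\,\cdot\,,\lambda)$. Therefore $\operatorname{dist}(\chi+b+\rho,\Sigma)<|\lambda|$. Apply (B1).

3. Every weight $\nu$ of $E_\chi\otimes A/U_EA$ satisfies $(\nu+\rho,\lambda)\geq(p,\lambda)+|\lambda|^2$. By (2), $\operatorname{dist}(\nu+\rho,\Sigma)\ge|\lambda|$. Apply (B1) in each graded degree. ∎

## 5. K-types determine the class: proof of (c)

By (a), every class in $\mathbf K(\mathcal N)$ is a difference of graded modules supported in $\mathcal N$. So let $M'$ and $M''$ be two such modules with the same $K$-multiplicities. We must show that $[M']=[M'']$.

Choose finite free resolutions of both, and choose $r\ge0$ bounding the norms of all $K$-types among their generators. Put
$$V=\bigoplus_{\|E\|\le r}E,\qquad \Pi=A\otimes V,\qquad \Lambda=\operatorname{End}_{A,K}(\Pi).$$
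The functor $\Psi=\operatorname{Hom}_{A,K}(\Pi,-)=\operatorname{Hom}_K(V,-)$ is exact. By (H), $\Lambda$ is Noetherian, and $\Psi M$ is a finitely generated right $\Lambda$-module for every module $M$. Hence
$$t_i(M)=\operatorname{Tor}_i^\Lambda(\Psi M,\Pi)$$
is again a module.

**Claim.** For every graded module $M$, we have $t_i(M)=0$ for $i\gg0$.

*Proof.* Call a bounded complex $C$ *good* if $\Psi C\otimes^{\mathbf L}_\Lambda\Pi$ has bounded cohomology. If two terms of an exact triangle are good, so is the third. By (H) it suffices to show that each $A\otimes E$ is good. We use induction on $\|E\|$.

If $\|E\|\le r$, then $\Psi(A\otimes E)$ is a summand of $\Lambda$, so $A\otimes E$ is good. If $\|E\|>r$, then $\Psi\Delta_E$ is acyclic by Lemma 3(3), so $\Delta_E$ is good. By Lemma 3(1) and 3(2), the pieces (1) of $\Delta_E$ are one copy of $A\otimes E$ and sums of modules $A\otimes F$ with $\|F\|<\|E\|$. The latter are good by induction, so $A\otimes E$ is good. ∎

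Since $A^K$ is central in $\Lambda$, an invariant that kills $M$ also kills $t_i(M)$. So $t_i$ preserves the property of being supported in $\mathcal N$. By the Claim,
$$t(M)=\sum_i(-1)^i[t_i(M)]\in\mathbf K(\mathcal N)$$
is an additive function on graded modules supported in $\mathcal N$. We compute it in two ways for $M\in\{M',M''\}$.

First, the terms of the chosen resolution of $M$ are sums of summands of $\Pi$. Applying $\Psi$ gives a projective resolution of $\Psi M$, and tensoring with $\Pi$ returns the original resolution. So $t(M)=[M]$.

Second, $M$ has finite $K$-multiplicities, so $\Psi(M_{\geq n})=0$ for large $n$. Filtering by degree gives
$$t(M)=\sum_{\|E\|\le r}\langle E,M\rangle_K\;t(E),$$
where $\mathfrak s$ acts by zero on $E$. This expression is the same for $M'$ and $M''$, which proves (c).

## 6. Finite coordinates: proof of (d)

Define virtual representations of $K$ by
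$$\delta_E^j=\sum_i(-1)^iH^i(K/P_E,\ E_\chi\otimes\wedge^jU_E),\qquad\delta_E=\sum_j(-1)^j\delta_E^j.$$
The *coordinates* of $m\in\mathbf K(\mathcal N)$ are the integers $c_E(m)=\langle\delta_E,m\rangle_K$. By Lemma 3,
$$\delta_E=E+(\text{a combination of $K$-types of smaller norm}).\tag{3}$$
So the coordinates determine the $K$-multiplicities of $m$, and by (c) they determine $m$. The next lemma shows that only finitely many are nonzero, with explicit bounds.

**Lemma 4.**

1. Let $\sigma$ be a representation of $L_Y$. If $\|E\|>\operatorname{dist}(\nu+\rho,\Sigma)$ for all weights $\nu$ of $\sigma\otimes\wedge^\bullet\mathfrak s_{\ge-1}$, then $c_E(\Theta_Y(\sigma))=0$.
2. If $X$ has infinitesimal character $\gamma$ and $\|E\|>|\operatorname{Re}\gamma|$, then $c_E(\operatorname{gr}X)=0$.

Here $\operatorname{Re}\gamma$ is taken with respect to the real span of the character lattice.

*Proof.* 1. On all graded modules, consider the additive function
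$$c_E(M;q)=\sum_{j,n}(-1)^jq^{j+n}\langle\delta_E^j,M_n\rangle_K\in\mathbb Z((q)).$$
If $M$ is supported in $\mathcal N$, this is a Laurent polynomial with value $c_E(M)$ at $q=1$. Since each $A_n$ is self-dual,
$$c_E(A\otimes F;q)=\sum_{j,n}(-1)^jq^{j+n}\langle A_n\otimes\delta_E^j,F\rangle_K.$$
By (1), the right side is the graded multiplicity of $F$ in the Euler characteristic of $\Delta_E$. By Lemma 3(3), it vanishes when $\|F\|<\|E\|$. By (B1) and the hypothesis, all pieces (1) of $C(P_Y,\mathfrak s_{\geq-1},\sigma)$ are sums of shifts of such modules $A\otimes F$.

2. Let $z\in\operatorname{Lie}T$ correspond to $\lambda$ under the form. Let $\mathfrak u$ be the sum of the negative eigenspaces of $z$ on $\mathfrak g$, and let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B$. Since $\lambda$ is dominant, $\mathfrak v=\mathfrak n\oplus U_E$ is a Lie algebra containing $\mathfrak u$ as an ideal, and $z$ acts by zero on $\mathfrak v/\mathfrak u$.

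Put $W=E_\chi\otimes\det U_E$. We have $\wedge^jU_E^*\cong\wedge^{\dim U_E-j}U_E\otimes(\det U_E)^{-1}$, so (B2) gives
$$\pm c_E(\operatorname{gr}X)=\sum_{i,j}(-1)^{i+j}\langle W,H_i(\mathfrak n,\wedge^jU_E\otimes X)\rangle_{L_E}
=\sum_i(-1)^i\langle W,H_i(\mathfrak v,X)\rangle_{L_E}.$$
The terms of the middle sum are finite by (B2), because $X$ has finite $K$-multiplicities. The last equality comes from the Hochschild–Serre spectral sequence for the subalgebra $\mathfrak n\subset\mathfrak v$.

Suppose $c_E(\operatorname{gr}X)\neq0$. Then the scalar by which $z$ acts on $W$ is an eigenvalue of $z$ on $H_*(\mathfrak v,X)$. By the spectral sequence for the ideal $\mathfrak u$, it is also an eigenvalue on $H_*(\mathfrak u,X)$. From (2) and the dominance of $\lambda$,
$$\operatorname{tr}(z|U_E)=-2(p,\lambda),\qquad\operatorname{tr}(z|\mathfrak u)=-2(p+\rho,\lambda).$$
So (CO) gives $(\chi-2p,\lambda)=(w\gamma)(z)-(p+\rho,\lambda)$ for some $w$. That is, $|\lambda|^2=(w\gamma)(z)$. Taking real parts and applying Cauchy–Schwarz gives $|\lambda|\le|\operatorname{Re}\gamma|$. ∎

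### Computing coordinates

Finding $p$ is a nearest-point problem for a rational polytope, and then (B) computes $\delta_E$. By Lemma 4(2), applied to the composition factors, finitely many $K$-multiplicities of $X$ give the entire coordinate vector of $[\operatorname{gr}X]$.

Lemma 4(1) does the same for $\Theta_Y(\sigma)$. By (B2), its multiplicities are
$$\langle F,\Theta_Y(\sigma)\rangle_K=\sum_i(-1)^i\big\langle F\otimes\wedge^i\mathfrak k_{>0},\ \sigma\otimes\mathbb C[\mathfrak s_{\geq2}]\big\rangle_{L_Y}.$$
This is a finite calculation, since $h$ has finite-dimensional eigenspaces on $\mathbb C[\mathfrak s_{\ge2}]$.

Now suppose that classes $m_1,m_2,\dots$, with known coordinate vectors, span a subgroup containing $[\operatorname{gr}X]$. For $N=1,2,\dots$, test whether
$$[\operatorname{gr}X]=x_1m_1+\dots+x_Nm_N\tag{4}$$
has an integer solution. In coordinates, each test is a finite linear system, and some test succeeds.

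### Computing the associated variety

No basis is needed for this. Start with $Z=\mathcal N$. Throughout, $Z$ is closed and contains $\operatorname{AV}(X)$.

Apply (4) to the classes $\Theta_Y(\sigma)$ with $Y\subset Z$ and $\sigma$ irreducible, which span $\mathbf K(Z)$. This produces virtual representations $\sigma_Y$ with
$$[\operatorname{gr}X]=\sum_{Y\subset Z}\Theta_Y(\sigma_Y).$$
By (a), the equality holds in $\mathbf K(Z)$. So for $Y$ open in $Z$, Lemma 2 shows that the multiplicity along $Y$ is $\dim\sigma_Y$. If one of these numbers is zero, delete that orbit from $Z$ and repeat. Otherwise $Z=\operatorname{AV}(X)$, and we have its multiplicities. There are finitely many orbits, so the procedure terminates.

### Computing the integers $n_{Y,k}$

For any listed family as in (a), apply (4) to the $\mathcal E_k(Y)$, running through the lists for the different orbits in parallel.

To produce such a family, enumerate $R(L_Y)$. Keep $\sigma$ if $\dim\sigma>0$, $\langle\sigma,\sigma\rangle_{L_Y^e}=1$, and $\sigma$ is orthogonal over $L_Y^e$ to those already kept. By Lemma 2, the restrictions of the kept elements run exactly once through the irreducible representations of $L_Y^e$.

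These pairings are computable. For representations $\sigma$ and $\sigma'$, reduce the entries of $\sigma'(l)\varphi-\varphi\sigma(l)$ modulo a Gröbner basis of the ideal of $L_Y^e$. This gives linear equations for the intertwiners $\varphi$. The proof of (d) is complete.

## 7. The tempered basis: proof of (e)

The nonzero weights of $T$ on $\mathfrak g$ form a possibly nonreduced root system, with Weyl-invariant multiplicities. Let $D$ be a closed chamber for it containing $\chi+2\rho$. Let $\rho_D$ be half the sum of the corresponding positive roots, with multiplicities. Vogan's *lambda norm* of $E$ is the length of the projection of $\chi+2\rho-\rho_D$ onto $D$ ([Ca], [SV, §§1–2]).

We use Vogan's lowest $K$-type theorem ([V81, Chapters 5–6], [V07, Theorem 11.9]) in the following form.

> The irreducible tempered representations with real infinitesimal character can be indexed as $I_E$, for $E\in\widehat K$, so that $I_E$ contains $E$ once and its other $K$-types have strictly larger lambda norm. The length of the infinitesimal character of $I_E$ is the lambda norm of $E$.

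We first check that the lambda norm equals $\|E\|$. For a representation $V$ of $T$, put $\beta_V(\xi)=\frac12\sum_a\max\{(a,\xi),0\}$, summed over its weights. Then $\beta_{\mathfrak s}$ is the support function of $\Sigma$, so
$$\|E\|=\max_{|\xi|\le1}\big[(\chi+\rho,\xi)-\beta_{\mathfrak s}(\xi)\big].$$
By Weyl invariance, this maximum is attained on the $K$-dominant chamber. There the bracket equals $(\chi+2\rho,\xi)-\beta_{\mathfrak g}(\xi)$. Likewise, this last function attains its maximum over the ball on $D$, which lies in the $K$-dominant chamber. On $D$ it equals $(\chi+2\rho-\rho_D,\xi)$, whose maximum over $\xi\in D$ with $|\xi|\le1$ is the lambda norm.

If $\|F\|>\|E\|$, Lemma 4(2) gives $c_F(\operatorname{gr}I_E)=0$. If $\|F\|\le\|E\|$, then (3) gives $c_F(\operatorname{gr}I_E)=\langle F,I_E\rangle_K$. In both cases the value is $1$ for $F=E$ and $0$ otherwise. In particular, the classes $[\operatorname{gr}I_E]$ are linearly independent.

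By (a) and Lemma 4(1), every $m\in\mathbf K(\mathcal N)$ has only finitely many nonzero coordinates. Since coordinates determine classes,
$$m=\sum_Ec_E(m)\,[\operatorname{gr}I_E].$$
The coefficients for $m=\Theta_Y(\sigma)$ and $m=[\operatorname{gr}X]$ were computed in §6. This proves (e) and completes the proof of the theorem. ∎

**Example.** For $SL(2,\mathbb R)$ we have $\widehat K=\mathbb Z$ and $\Sigma=[-1,1]$. Thus $\delta_n=[n]$ for $|n|\le1$, and $\delta_n=[n]-[n-2\operatorname{sgn}n]$ otherwise. The nonzero coordinates of the trivial representation are $c_0=1$ and $c_{\pm2}=-1$. This is its familiar expression, on $K$, as the spherical principal series minus two discrete series.
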